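\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\udot}{{}^{\textstyle .}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\title[Large maximal subgroups of $E_8(q)$]{${}^2F_4(2)<E_8(3)$, and the large
cross-characteristic maximal subgroups of $E_8(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We construct a maximal subgroup ${}^2F_4(2)$ of $E_8(3)$, acting irreducibly
on the Lie algebra. We also show that $L_3(5)$ is maximal in $E_8(p)$ for every
odd prime $p\equiv\pm2\pmod 5$. More generally we determine, for all $q$ and up
to conjugacy, the almost simple maximal subgroups of $E_8(q)$ and its
automorphism groups whose socle is not of Lie type in the defining
characteristic and is larger than $L_2(61)$. Our arguments use published
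character tables and classification theorems, but no new machine computation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Wilson \cite{Wilson} gave a proof of the list of maximal subgroups of
${}^2E_6(2)$. Since then Craven has dealt with $F_4(q)$, $E_6(q)$ and
${}^2E_6(q)$ for all $q$ \cite{CravenF4}, and with nearly all of $E_7(q)$
\cite{CravenE7}. The main outstanding case is $E_8(q)$. Here, as in
${}^2E_6(2)$ with its subgroup $Fi_{22}$, the most interesting subgroups are
those that exist in one characteristic only. The known large examples are
$Th<E_8(3)$, due to Thompson and Smith \cite{Thompson,Smith}, $L_4(5)<E_8(4)$,
due to Cohen, Liebeck, Saxl and Seitz \cite{CLSS}, and $Sz(32){:}5<E_8(5)$, due
to Saxl, Wales and Wilson \cite{SWW}. We add a fourth, ${}^2F_4(2)<E_8(3)$.

Let $G$ be the algebraic group $E_8$ over an algebraically closed field $k$ of
characteristic $p$, and let $L$ be its Lie algebra. Call a finite non-abelian
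simple group \emph{large} if it is not of Lie type in characteristic $p$ and its
order exceeds $|L_2(61)|=113460$. Our goal is to show that Table~\ref{main}
lists all the maximal subgroups with large socle. The precise statement is
Theorem~\ref{final}.

\begin{table}[ht]
\caption{\label{main}The maximal subgroups of $E_8(q)$ with large socle}
$$\begin{array}{llc}
\mbox{Subgroup}&q&\mbox{Classes}\cr\hline
L_3(5)&\mbox{any odd prime}\equiv\pm2\pmod5&1\cr
L_3(5){:}2&2&1\cr
S_4(5){:}2&2&1\cr
{}^2F_4(2)&3&1\cr
Th&3&1\cr
L_4(5){:}2&4&1\cr
Sz(32){:}5&5&1\cr\hline
\end{array}$$
\end{table}

The last three subgroups are those mentioned above. The cases ${}^2F_4(2)'$,
$S_4(5)$ and $J_3$ were left undecided by Litterick \cite{Litterick}. There is
also unpublished computational work on $E_8(q)$, by Craven and by a group at
Manchester (see \cite{Walton}). As I recall, the latter found $L_3(5){:}2$ and
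$S_4(5)$ in $E_8(2)$. I have not seen the details of either project, and they
may overlap further with what follows. Nothing here depends on them.

Section~\ref{known} states the results we quote. In Section~\ref{exist} we
construct the Tits group as the stabilizer of a $4$-form with $40$ terms, and in
Section~\ref{unique} we prove it is unique. Sections~\ref{L35} and \ref{S45}
treat $L_3(5)$, $L_4(5)$ and $S_4(5)$ by $5$-local analysis, and
Section~\ref{spor} treats $Th$ and $J_3$. We pass to the finite groups in
Section~\ref{max}, and say in Section~\ref{further} what remains open.

Group names are as in the Atlas \cite{Atlas}, which is also our source for local
subgroups. Modules are denoted by their dimensions. Brauer characters are taken
from \cite{ABC,HM}. Two embeddings of a group in $G$ are \emph{equivalent} if
they differ by conjugation in $G$.

\section{Known results}
\label{known}
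A finite subgroup of $G$ is \emph{Lie primitive} if it lies in no proper closed
subgroup of positive dimension. Traces are Brauer character values on $L$.

\begin{itemize}
\item[(K1)] \cite{CG,CLSS} Semisimple involutions have trace $24$ or $-8$. In
the latter case the centralizer is a half-spin group $D_8$. Semisimple elements
of order $3$ have trace $77$, $14$, $5$ or $-4$. In the last case the centralizer
is $SL_9/3$. Rational semisimple elements of order $5$ have trace $23$ or $-2$.
In the latter case the centralizer is
$(SL_5\times SL_5)/\langle(\zeta,\zeta^2)\rangle$, with $\zeta$ a primitive fifth
root of unity, and an inverting element induces graph automorphisms on both
factors. No other semisimple element of order $5$ lies in the derived group of
its centralizer.

\item[(K2)] \cite{CLSS,Griess} For $p\ne2$ there is one class of subgroups $2^5$
whose involutions all have trace $-8$. The normalizer is $2^{5+10}.L_5(2)$, where
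$2^{10}$ is the exterior square of the natural module or its dual. For $p\neq5$
there is one class of elementary abelian $5$-subgroups lying in no torus. These
have order $5^3$ and normalizer $5^3{:}SL_3(5)$. These groups $2^5$ and $5^3$ are
the \emph{Jordan subgroups}.

\item[(K3)] \cite{Borovik,LS90} A Lie primitive subgroup is almost simple, or
has socle $A_5\times A_6$, or normalizes a Jordan subgroup.

\item[(K4)] \cite{CravenMed} If the socle of a Lie primitive subgroup is a simple
group of Lie type in characteristic $p$, then it is $E_8(p^a)$, $L_2(p^a)$,
$L_3(3)$, $L_3(4)$, $U_3(3)$, $U_3(4)$, $U_3(8)$, $U_4(2)$, $A_6$ or $Sz(8)$.

\item[(K5)] \cite{LS99,Litterick,CravenAlt,CST} Suppose that a large group $S$ is
the socle of a Lie primitive subgroup, or of a maximal subgroup of an almost
simple group with socle $E_8(q)$. Then $S$ is $L_3(5)$; or $p=2$ and $S$ is
$S_4(5)$, $L_4(5)$ or $J_3$; or $p=3$ and $S$ is ${}^2F_4(2)'$ or $Th$; or $p=5$
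and $S$ is $Sz(32)$. Every subgroup $L_3(5)$, $L_4(5)$ or $Th$ is Lie primitive
in these characteristics.

\item[(K6)] \cite{LS98,CravenAlt,Litterick} A large subgroup $S$ is not the socle
of such a maximal subgroup if it fixes a non-zero vector of $L$. The same holds
if $S$ is reducible on $L$ and some subgroup of positive dimension stabilizes
all the $S$-submodules.

\item[(K7)] \cite{Serre} A finite subgroup of $E_8(\overline{\mathbb Q}_2)$ is
conjugate into $E_8(\mathcal O)$, for the ring of integers $\mathcal O$ of some
finite extension of $\mathbb Q_2$. An embedding $H\to G$ with $p>0$ lifts to the
Witt vectors of $k$ if $H^2(H,L)=0$. If $H^1(H,L)=0$, any two lifts are conjugate
by an element that reduces to $1$.
\end{itemize}

We often use the following observation. If two embeddings of $H$ agree on a
normal subgroup $N$, then they differ by a $1$-cocycle $H/N\to C_G(N)$.

\section{Existence of ${}^2F_4(2)$}
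\label{exist}
In this section and the next, $p=3$. As in Thompson's work \cite{Thompson}, we
start from an involution centralizer containing a Jordan subgroup $2^5$.

\subsection{A $4$-form}
Let $W=\mathbb F_2^5/\langle11111\rangle$, with coordinates indexed modulo $5$,
and let $v_0,\dots,v_4$ be the images of the standard basis vectors. Let $V$ have
an orthonormal basis $\{e_x:x\in W\}$ over $k$. Then
$$L=\Lambda^2V\oplus\Delta$$
as a module for $D_8=C_G(z)$, where $D_8/\langle z\rangle=PSO(V)$. We may take
$\Delta$ to be either half-spin module, and make the choice in
Subsection~\ref{extra}. The element $e_x\wedge e_y$ acts on $V$ by
$e_x\mapsto e_y\mapsto-e_x$. We scale the invariant form on $L$ so that these
elements have norm $1$. Put
$$[x;i,j]=e_x\wedge e_{x+v_i}\wedge e_{x+v_j}\wedge e_{x+v_i+v_j},$$
which depends on $x$ only modulo $\langle v_i,v_j\rangle$. Define
$\theta=\theta_1+\theta_2$, where
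$$\theta_d=\sum_{m\bmod5}\ \sum_{x\in W/\langle v_{m-d},v_{m+d}\rangle}
(-1)^{x_{m+2d}+x_{m-2d}}\,[x;m-d,m+d].$$
The $40$ terms of $\theta$ correspond to the quadrangles of the Clebsch graph.

For $u,u'\in L$ define an endomorphism of $L$ by
\begin{equation}\label{op}
\varphi_{u,u'}(l)=[u,[u',l]]-(u,l)u'-(u',l)u.
\end{equation}
(Operators of this shape are used in \cite{Chayet}.) Take $u=e_w\wedge e_x$ and
$u'=e_{w'}\wedge e_{x'}$, with four distinct indices. On $\Lambda^2V$, the map
$\varphi_{u,u'}$ is minus the Hodge star on the six monomials in these indices,
and kills the other monomials. On $\Delta$ it is Clifford multiplication by
$\frac14e_we_xe_{w'}e_{x'}$. So it depends only on $u\wedge u'$. Extending
linearly, we attach to each element of $\Lambda^4V$ an endomorphism of $L$,
equivariantly for the monomial subgroup of $D_8$. Let $\varphi$ be the
endomorphism attached to $\theta$, and let
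$$H=\{g\in G: g\varphi=\varphi g\}.$$

\subsection{A group of order $2^{11}.5$}
The \emph{sign change} by $f:W\to\mathbb F_2$ is $e_x\mapsto(-1)^{f(x)}e_x$. If
$f$ is quadratic, with associated bilinear form $B$, it multiplies $[x;i,j]$ by
$(-1)^{B(v_i,v_j)}$. In particular the sign change $s_d$ by
$\sum_ix_i(1+x_{i+2d})$ negates $\theta_d$ and fixes $\theta_{3-d}$. Thus
$s=s_1s_2$ negates $\theta$, and the following elements fix it:
\begin{itemize}
\item the sign changes by linear functions;
\item the permutation $g:v_i\mapsto v_{i+1}$;
\item $h$, the permutation $v_i\mapsto v_{2i}$ followed by $s_1$ (the
permutation maps $\theta_1\mapsto\theta_2\mapsto-\theta_1$);
\item $j_0$, translation by $v_0$ times the sign change by
$(x_1+x_4)(x_2+x_3)$, and its conjugates $j_1,\dots,j_4$ under $g$.
\end{itemize}
We use the same names for lifts to $D_8$, taking $g$ of order $5$.

Let $E$ be the preimage in $D_8$ of the linear sign changes. It is elementary
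abelian of order $2^5$. Put $R=\langle E,j_0,\dots,j_4\rangle$ and
$P=\langle R,g,h\rangle\le H$. A quadratic sign change fixing $\theta$ is
affine, so $R/E\cong W$ and $P/R\cong5{:}4$. The group $R/\langle z\rangle$ is
non-abelian, since $[j_0,j_1]$ is the sign change by $x_2+x_4$.

The weight spaces of $E$ on $\Lambda^2V$ are the fifteen $8$-spaces
$$\mathfrak t_w=\langle e_x\wedge e_{x+w}:x\in W\rangle\qquad(w\ne0).$$
They form two $P$-orbits, according as $w=v_i$ or $w=v_i+v_j$.

\subsection{A cube}
Let $w_0,w_1,w_2,w_3$ be $0$, $v_0$, $v_1+v_4$, $v_2+v_3$, and add subscripts as
in the four-group formed by these vectors. Put
$$a_n=e_{w_n},\quad b_n=e_{w_n+v_1+v_2},\quad c_n=e_{w_n+v_1},\quad
d_n=e_{w_n+v_2}.$$
These vectors span $4$-spaces $A,B,C,D$. Write $a_{mn}=a_m\wedge a_n$ and
$$A_1^\pm=a_{01}\pm a_{23},\qquad A_2^\pm=a_{02}\mp a_{13},\qquad
A_3^\pm=a_{03}\pm a_{12},$$
and similarly for the other three letters. We omit the sign $\wedge$. The terms
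$[x;i,j]$ of $\theta$, for six of the ten pairs $(i,j)$, are as follows.
$$\begin{array}{lr}
(4,1):&-a_{02}c_{02}-a_{13}c_{13}+b_{02}d_{02}+b_{13}d_{13}\cr
(3,2):&-a_{03}d_{03}-a_{12}d_{12}+b_{03}c_{03}+b_{12}c_{12}\cr
(0,2):&a_{01}d_{01}-a_{23}d_{23}+b_{01}c_{01}-b_{23}c_{23}\cr
(3,0):&a_{01}d_{23}-a_{23}d_{01}+b_{01}c_{23}-b_{23}c_{01}\cr
(0,4):&a_{01}c_{23}-a_{23}c_{01}+b_{23}d_{01}-b_{01}d_{23}\cr
(1,0):&-a_{01}c_{01}+a_{23}c_{23}+b_{01}d_{01}-b_{23}d_{23}
\end{array}$$
Since $2=-1$ in $k$, their sum is the sum of the twelve entries of the array
\begin{equation}\label{array}
\begin{array}{rrr}
B_1^+D_1^-&A_2^+C_2^+&A_2^-C_2^-\cr
B_1^-C_1^+&A_3^+D_3^+&A_3^-D_3^-\cr
-A_1^+C_1^-&-B_2^+D_2^+&-B_2^-D_2^-\cr
A_1^-D_1^+&-B_3^+C_3^+&-B_3^-C_3^-
\end{array}
\end{equation}
Writing $ijkl$ for $a_ib_jc_kd_l$, the other four pairs contribute
\begin{align*}
\psi={}&0123+0303+1111+1331+2002+2301+3030+3333\\
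&-0000-0220-1032-1212-2121-2222-3113-3210.
\end{align*}
So we may regard $\theta$ as an element of $\mathfrak d\otimes\mathfrak d'$, where
$\mathfrak d=\Lambda^2(A+B)$ and $\mathfrak d'=\Lambda^2(C+D)$. Formula
(\ref{op}) is bilinear and $G$-equivariant. Hence \emph{any element of $G$ that
normalizes $\mathfrak d$ and $\mathfrak d'$ and fixes this tensor lies in $H$.}

The decomposition $V=A+B+C+D$ gives a central product $K$ of eight groups $SL_2$,
which we name $A^\pm,B^\pm,C^\pm,D^\pm$. The Lie algebra of $A^+$ is spanned by
the three \emph{axes} $\langle A_n^+\rangle$, and so on. Each entry of
(\ref{array}) joins two of the eight factors, and each axis is used once. The
resulting graph is a cube. The permutation
$$\pi=(A^-,B^-,B^+)(C^-,C^+,D^+)$$
is a rotation of this cube. It permutes the first three rows of edges cyclically
and preserves the fourth. The first column and its images under $\pi$ and $\pi^2$
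are the three classes of parallel edges.

As a $2\times2$ matrix, $A_n^\pm$ has trace $0$ and square $-1$, so it is also an
element of $SL_2$. These elements generate a subgroup $Q$ of $K$, which is a
central product of eight quaternion groups. In this way each entry of
(\ref{array}), with its sign, acts on $A\otimes B\otimes C\otimes D$. Explicitly,
let $\alpha,\beta,\gamma$ be the functions on $\{0,1,2,3\}$ with values
$({+}{-}{+}{-})$, $({+}{-}{-}{+})$, $({+}{+}{-}{-})$. Then $A_n^\pm$ maps $a_i$ to
$\pm a_{i+n}$. The sign is $\alpha(i),\beta(i),\gamma(i)$ for
$A_1^+,A_2^+,A_3^+$, and $\beta(i),\gamma(i),\alpha(i)$ for $A_1^-,A_2^-,A_3^-$.

\begin{lemma}\label{state}
The products of two entries from the same row of (\ref{array}) have common fixed
space $\langle\psi\rangle$.
\end{lemma}
\begin{proof}
The action on $ijkl$ is as follows.
$$\begin{array}{c|c|cr}
&\mbox{last two entries}&\multicolumn{2}{c}{\mbox{first two entries}}\cr
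\mbox{row}&\mbox{sign}&\mbox{add}&\mbox{sign}\cr\hline
1&\alpha(i)\alpha(k)&2121&\beta(i)\alpha(j)\beta(k)\beta(l)\cr
2&\beta(i)\beta(l)&3113&\gamma(i)\beta(j)\alpha(k)\gamma(l)\cr
3&\alpha(j)\alpha(l)&1212&\alpha(i)\beta(j)\beta(k)\beta(l)\cr
4&\beta(j)\beta(k)&1331&-\beta(i)\gamma(j)\gamma(k)\alpha(l)
\end{array}$$
Each of these eight maps permutes the sixteen signed terms of $\psi$. They
commute or anticommute, and have a common fixed vector, so they generate an
elementary abelian group. The product over a set of edges has trace $0$ unless
the set contains none or all of the edges at each vertex. As the cube is
connected, such a set is empty or consists of all twelve edges. Our sets meet
each row evenly, so the latter does not occur. The group therefore has order
$2^8$, and its fixed space has dimension $256/2^8=1$.
\end{proof}

\subsection{An extra element}
\label{extra}
As a $K$-module, $L$ is the sum of $\mathrm{Lie}(K)$ and fourteen modules
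$2\otimes2\otimes2\otimes2$. These are indexed by the tetrads of a Steiner system
on the eight factors, and $N_G(K)/K$ is the full automorphism group $AGL_3(2)$ of
this system. Six tetrads, such as $A^+A^-B^+B^-$, occur in $\Lambda^2V$. Each of
the eight in $\Delta$ contains every letter once, and the parity of the number of
minus signs distinguishes the two half-spin modules. \emph{We choose $\Delta$ so
that this number is odd.}

The tetrads are then $A^+A^-B^+B^-$, $C^+C^-D^+D^-$, and the twelve unions of two
edges from the same row of (\ref{array}). So $\pi$ preserves the Steiner system,
and is induced by some $\tau\in N_G(K)$. This element normalizes $\mathfrak d$ and
$\mathfrak d'$.

Multiplying $\tau$ by an element of $K$, we may assume that it takes the two axes
of each edge $e$ to those of $\pi e$. It then permutes the entries of
(\ref{array}) up to sign. Now $Q$ changes the signs of precisely the sets of
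evenly many entries. Since $\tau^3$ fixes every axis, it lies in $Q$. Hence the
product of the twelve signs arising from $\tau$ is $+1$, and after multiplying by
an element of $Q$ we may assume that $\tau$ permutes the entries exactly.

By Lemma~\ref{state}, $\tau$ preserves $\langle\psi\rangle$. As $\psi$ has
non-zero norm, $\tau\psi=\pm\psi$. The central involution of $A^+$ negates $\psi$
and fixes the twelve entries, so we may take the sign to be $+$. Then $\tau$ fixes
$\theta$, and $\tau\in H$.

Associate to each edge the tetrad formed by the other two edges in its row. The
first column then gives the $64$-space $U=(A+B)\otimes(C+D)\subset\Lambda^2V$.
Therefore
\begin{equation}\label{tri}
\Delta=\tau U\oplus\tau^2U.
\end{equation}

\subsection{The action on the Lie algebra}
For $w=v_i+v_j$ only one of the ten pairs contributes to the action of $\varphi$
on $\mathfrak t_w$, so $\varphi^2=1$ there. The same holds on
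$\mathfrak t_{v_0}$, by the first column of (\ref{array}), since $A_1^\pm$ has
norm $-1$. Using $P$ and (\ref{tri}) we get $\varphi^2=1$ on $L$. The element $s$
centralizes $E$ and interchanges the eigenspaces $L_+$ and $L_-$ of $\varphi$.
So these are $H$-modules of dimension $124$.

The element $j_1$ interchanges $A$ with $C$ and $B$ with $D$, and preserves the
first column of (\ref{array}). So it maps the tetrad $A^+B^+C^+D^-$ to
$A^-B^+C^-D^-$. An element of $E$ that is $1$ on $A+B$ and $-1$ on $C+D$ acts with
opposite signs on these two modules. Hence $j_1$ does not centralize $E$.

Quadratic sign changes do centralize $E$. So the commutator pairing of
translations with linear sign changes is non-zero. It is invariant under
$GL(W)$, and is therefore
\begin{equation}\label{pair}
(u,\ell)\mapsto z^{\ell(u)}.
\end{equation}
Thus $\Delta$ is the sum of sixteen weight spaces of dimension $8$, permuted
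transitively by $R$. Each of the $31$ weight spaces of $E$ meets $L_+$ in
dimension $4$.

Let $N$ be an $H$-submodule of $L_+$. Suppose it meets $\mathfrak t_{v_i}$,
$\mathfrak t_{v_i+v_j}$ and the weight spaces in $\Delta$ in dimensions $n_0$,
$n_1$ and $n_2$. As $U$ contains four spaces of each of the first two kinds,
(\ref{tri}) gives $2n_2=n_0+n_1$.

Now $g$ has three $5$-cycles on the basis of $V$, so has trace $-2$ on $\Delta$.
It stabilizes exactly one weight space in $\Delta$, and therefore fixes no
non-zero vector of that space. Since $h$ permutes the four non-trivial
eigenvalues of $g$ transitively, $n_2$ is $0$ or $4$. Hence $N=0$ or $N=L_+$. So
$L_+$ and $L_-$ are irreducible.

\subsection{Identification}
Suppose that $H$ lies in a proper closed subgroup $Y$ of positive dimension. Then
$\mathrm{Lie}(Y)$ is irreducible of dimension $124$. So $Y^\circ$ is unipotent, or
a torus, or a product of isomorphic simple groups. The first two have dimension at
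most $120$, and no simple algebraic group has dimension dividing $124$. Hence $H$
is finite and Lie primitive.

We apply (K3). As $2^{11}$ divides $|H|$, the cases $A_5\times A_6$ and $5^3$ do
not arise. Suppose $H$ normalizes a Jordan subgroup $2^5$. By Clifford's theorem
it is transitive on the $31$ weights. Since $15$ divides $|H|$, it maps onto
$L_5(2)$. The stabilizer of a weight then has a composition factor $A_8$. It acts
on the weight space, a Cartan subalgebra, with abelian kernel, and preserves two
complementary $4$-spaces. This is impossible, as $A_8$ is not a composition factor
of a finite subgroup of $GL_4(k)$.

So $H$ is almost simple. Its socle is not $E_8(3^a)$ or $Th$, which are
irreducible on $L$. The only other group in (K4) or (K5), or of order at most
$113460$, whose automorphism group can contain $P$ is ${}^2F_4(2)'$. By (K3), the
group $H\langle s\rangle=H.2$ is almost simple too. Hence $H\cong{}^2F_4(2)'$ and
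$H\langle s\rangle\cong{}^2F_4(2)$. The outer automorphism interchanges the two
irreducible modules of dimension $124$, so $L_+\not\cong L_-$.

\subsection{Conclusion}
We have established the following.
\begin{theorem}\label{Titsexist}
If $p=3$, the stabilizer $H$ of $\varphi$ is a Lie primitive subgroup
${}^2F_4(2)'$ of $G$. Its normalizer is ${}^2F_4(2)$, and is irreducible on $L$.
\end{theorem}

\section{Subgroups isomorphic to ${}^2F_4(2)'$}
\label{unique}
Let $\rho:H\to G$ be any embedding that fixes no non-zero vector of $L$. By its
order, $P$ is the whole of $C_H(z)$, and so is maximal in $H$.

\subsection{The composition factors}
The irreducible modules of dimension at most $248$ have dimensions
$1,26,27,77,124$. An element of order $5$ has values $1,1,2,2,-1$ on them. The
module $27\otimes27^*$ is projective, with composition factors $1^3,77^2,572$. So
$H^1$ has dimension at most $2$ on $77$, and vanishes on the other modules listed.

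Suppose the elements of order $5$ have trace $23$, and $L$ has $d$ factors $77$.
Then the number of trivial factors is at least
$$23-2d-\tfrac2{27}(248-77d)>2d,$$
so there is a fixed vector. Hence the trace is $-2$, and $L$ has two factors of
dimension $124$. All involutions have value $-4$ on each of them.

\subsection{The involution centralizer}
By (K2) we may assume that $\rho$ is the identity on $E$. Since $C_G(E)$ is a
$2$-group, we may also assume $\rho(g)=g$.

Let $j\in R$ lie over $u\in W\setminus\{0\}$. Then $\rho(j)$ centralizes $z$ and
$E/\langle z\rangle$. So in $PSO(V)$ it is a translation, by $t$ say, times a sign
change $f$ of even weight. Let $c\in W$ be the sum of the support of $f$. This
sign change has commutator $z^{\ell(c)}$ with $\ell\in E$, and $f$ has degree at
most $2$ exactly when $c=0$. As $\rho(j)$ and $j$ act alike on $E$, (\ref{pair})
gives $t+c=u$.

Also $f(x)+f(x+t)$ is affine, because $\rho(j)^2\in E$. If $c\ne0$, then $f$
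differs by a quadratic from the characteristic function of $\{0,c\}$, and this
forces $t\in\{0,c\}$. Hence $t=0$ or $t=u$. The map $u\mapsto t$ is linear and
commutes with $g$. It is non-zero, since $R/\langle z\rangle$ is non-abelian. So
$t=u$ always, and $\rho(j)$ is $j$ times the sign change by some $f_u$ of degree
at most $2$.

Let $B_u$ be the bilinear form of $f_u$. It is linear in $u$, and
$\rho(j)^2=j^2$ gives $B_u(u,x)=0$. So $B_u(x,y)$ is an alternating trilinear form
invariant under $g$. It vanishes, since $g$ has no non-zero fixed vector on
$\Lambda^3W^*\cong W$. Thus we may take $f_u$ linear.

Now $\rho(j)^2=j^2$ and (\ref{pair}) give $f_u(u)=0$. So $f_u(x)$ is a
$g$-invariant alternating form. There are four such forms, and they arise from
conjugation by $1,s_1,s_2,s$. So we may assume $\rho(j)\in j\langle z\rangle$. The
resulting homomorphism $W\to\langle z\rangle$ is $g$-invariant, hence trivial.
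Thus $\rho$ is the identity on $R\langle g\rangle$.

An element of $C_G(R)$ is likewise a signed translation, with $t=c$. As it commutes
with $R$, the function $f(x)+f(x+u)$ is affine for every $u$. So $c=0$, and then
$f(x)+f(x+u)$ is constant for every $u$. Hence $C_G(R)=C_E(R)=\langle z\rangle$.
Therefore $\rho(h)\in h\langle z\rangle$. We conclude that $\rho(P)=P$, and that
$\rho$ is the identity on $P_0=\langle R,g,h^2\rangle$.

\subsection{The extra element}
Put $Y=Q\cap H$ and $Z=Z(K)\cap H$. Both are normalized by $\tau$. The group $Z$
consists of the eight elements of $E$ that are scalar on each of $A,B,C,D$, and
$L^Z=\mathrm{Lie}(K)$. Since $Y$ centralizes $Z$, we have $Y\le P_0$.

For each cycle in the cube, some element of $Q$ negates exactly the axes of the
edges of that cycle. By Lemma~\ref{state} it maps $\psi$ to $\pm\psi$, so a
multiple of it by $Z(K)$ lies in $Y$. Distinct edges lie in distinct sets of
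cycles. Hence the twelve planes, each spanned by the two axes of an edge, are
the eigenspaces of $Y$ on $\mathrm{Lie}(K)$.

The element $\tau'=\rho(\tau)$ acts on $Y$ as $\tau$ does. So it normalizes
$K=C_G(Z)^\circ$, and permutes the planes, factors and axes according to $\pi$.

There is an endomorphism $\varphi'$ of $L$ commuting with $\rho(H)$, which is
either an orthogonal involution with two eigenspaces of dimension $124$, or has
square $0$ and rank $124$. It preserves each plane. On the plane of the edge
$A^+C^-$ it commutes with $j_1$, which swaps the two axes, so it is a linear
combination of $1$ and $\varphi$. As $P$ is transitive on the first column, it is
the same combination on all of $\mathfrak t_{v_0}$. Each composition factor
contributes a $4$-space to $\mathfrak t_{v_0}$. So $\varphi'$ is an involution,
and we may assume $\varphi'=\varphi$ on $\mathfrak t_{v_0}$.

Applying $\tau'$, we see that $\varphi'$ swaps the two axes of every edge, and so
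equals $\pm\varphi$ on each plane. Now $R$ is transitive on the four edges with
subscript $2$, whose planes span $\mathfrak t_{v_1+v_4}$. Hence there is a sign
$\epsilon$ such that $\varphi'=\epsilon\varphi$ on every
$\mathfrak t_{v_i+v_j}$.

The restriction of $\varphi$ to $\mathfrak d+\mathfrak d'$ is minus contraction
with $\theta$. So $\tau'$ fixes the tensor obtained from $\theta$ by multiplying
$\psi$ and the last two columns of (\ref{array}) by $\epsilon$. In this modified
array, the product of the last two entries in row $1$ fixes $\psi$. Its conjugate
by $\tau'$ is the product of the first two entries in row $2$, which multiplies
$\psi$ by $\epsilon$. Thus $\epsilon=1$ and $\tau'\in H$. So
$\rho(H)=\langle P,\tau'\rangle=H$.

\begin{theorem}\label{Titsunique}
If $p=3$, every subgroup ${}^2F_4(2)'$ of $G$ that fixes no non-zero vector of
$L$ is conjugate to $H$.
\end{theorem}

\section{Subgroups isomorphic to $L_3(5)$ or $L_4(5)$}
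\label{L35}
From here on the notation of the last two sections is discarded. In this section
$p\ne5$, and we allow $p=0$.

\subsection{The $5$-local subgroups}
Let $S=L_3(5)$, with maximal parabolic subgroups $P_1,P_2$ meeting in a Borel
subgroup $B$. Each has the form $A{:}K$, with $A=5^2$ and $K=GL_2(5)$. By (K1),
transvections have trace $-2$ in any embedding. So $\dim L^A=8$, and
$T=C_G(A)^\circ$ is a maximal torus.

Write $A=\langle z,a\rangle$. In $C_G(z)$, each component of $a$ has distinct
eigenvalues and scalar fifth power, so is conjugate to
$\mathrm{diag}(1,\zeta,\dots,\zeta^4)$. Thus the embedding of $A$ is unique up to
equivalence. Moreover $C_G(A)=T\langle y\rangle$, where $y$ is a pair of
$5$-cycles, and $J=\langle z,a,y\rangle$ is a Jordan subgroup.

Looking inside $N_G(J)$, we see that $K$ acts on $C_G(A)/T$ by $\det^{-1}$. So $K$
permutes transitively the four $2$-dimensional eigenspaces of $y$ on the
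complexified root lattice, and $SL_2(5)$ acts faithfully on each. It follows that
a Sylow $5$-subgroup of $S$ has no non-zero fixed vector on $L$. It also follows
that a generator $c$ of $Z(K)$ satisfies $c^2=-1$ on $T$.

The map $1-c$ is therefore onto $T$. Its kernel $T^c$ is trivial if $p=2$, and
is otherwise the natural module $2^4$ for $K/\langle c\rangle\cong\Sigma L_2(4)$.
So $H^1(K,T)=H^1(K/\langle c\rangle,T^c)$ has order $1$ or $2$ respectively. As $c$
inverts $C_G(A)/T$, we have $H^1(K,C_G(A)/T)=0$. We also get $C_G(B)\le T^c$, on
which an element of order $5$ has no non-trivial fixed point. This proves the
following.

\begin{lemma}\label{par}
The restrictions to $P_i$ of embeddings of $S$ fall into one equivalence class if
$p=2$, and at most two otherwise. In every embedding $C_G(B)=1$ and $L^B=0$.
\end{lemma}

\subsection{The case $L_3(5)$}
\begin{lemma}\label{det}
Two embeddings $\rho,\rho'$ of $S$ that agree on $P_1$ are equal.
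\end{lemma}
\begin{proof}
If $p=2$, their restrictions to $P_2$ are conjugate by an element of $C_G(B)=1$.

Next let $p=0$. We may take $k=\overline{\mathbb Q}_2$, and it suffices to prove
equivalence. By (K7) and Hensel's lemma, we can conjugate $\rho$ and $\rho'$
separately into $E_8(\mathcal O)$, so that both are the standard embedding on $A$.
Their restrictions to $P_1$ are then conjugate by some $ty^i$ with $t\in T$. The
element $t^{1-c}$ is integral, and $1-c$ is invertible on the rational
cocharacter space, so $t$ is integral.

Hence we may assume that $\rho$ and $\rho'$ are integral and agree on $P_1$. By the
case $p=2$ they agree modulo the maximal ideal. If they are distinct, their first
difference is a non-zero $1$-cocycle from $S$ to the Lie algebra in characteristic
$2$, vanishing on $P_1$. As $|S:P_1|=31$ is odd, it is the coboundary of a vector
fixed by $P_1$. This contradicts Lemma~\ref{par}.

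Finally let $p$ be odd. Then $H^i(P_1,L)=H^i(K,L^A)=0$ for all $i$, since $c^2=-1$
on $L^A$. So $H^2(S,L)=0$ unless $p=31$. If $p=31$, the composition factors of $L$
have no fixed vectors for a Sylow $5$-subgroup, so have dimension $96$ or $124$.
There are therefore two of dimension $124$, and $L$ is projective. In all cases
(K7) provides lifts of $\rho$ and $\rho'$ that agree on $P_1$, and the case $p=0$
applies.
\end{proof}

Let $\gamma$ be the inverse transpose automorphism of $S$. If $p\ne2$, then
$S\langle\gamma\rangle$ does not embed in $G$. To see this, we may lift to
characteristic $0$, where again $L$ has two constituents of degree $124$. Each has
a $4$-dimensional space of $A$-fixed vectors, on which $c$ acts as a scalar of
order $4$. So the two characters are non-real, and are interchanged by $\gamma$.
Then $\gamma$ has trace $0$, contrary to (K1).

Let $\rho$ embed $S$ as a complement in $N_G(J)$. By Lemmas~\ref{par} and
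\ref{det}, every embedding is equivalent to $\rho$ or $\rho\gamma$, and these two
are equivalent exactly when $p=2$. Since $H^1(S,J)=0$ \cite{Bell}, all complements
in $N_G(J)$ are conjugate. As $C_G(S)=1$, it follows that $S$ normalizes at most
one Jordan subgroup of each of the two module types. It normalizes both types
exactly when $p=2$.

If $p>0$, the standard Frobenius map sends $z,a,y$ to $z^p,a^p,y$, so has
determinant $p^2$ on $J$. Multiplying by an element of $N_G(J)$, we obtain a
Frobenius map $\sigma$ that centralizes $S$ and acts on $J$ as the scalar
$p^2=\pm1$. By the Lang--Steinberg theorem, $G^\sigma\cong E_8(p)$.

\subsection{The case $L_4(5)$}
Here $p=2$, and such a subgroup exists \cite{CLSS}. It is generated by two opposite
unipotent radicals $5^3$, normalized by a Levi subgroup $S=L_3(5)$. Neither lies
in a torus, since $31$ does not divide the order of the Weyl group. So they are
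the two Jordan subgroups normalized by $S$. Hence there is one class of $L_4(5)$.
By the Frattini argument its normalizer is $L_4(5)N_G(S)=L_4(5){:}2$. It is
centralized by $\sigma^2$, but not by $\sigma$.

\subsection{Conclusion}
\begin{theorem}\label{L3}
Let $p\ne5$. Then $G$ has one class of subgroups $L_3(5)$, with trivial
centralizer. If $p>0$, this class has a member in $E_8(p)$.
\begin{itemize}
\item If $p\neq2$, each $L_3(5)$ is self-normalizing and normalizes exactly one
Jordan subgroup. For $L_3(5)<E_8(p)$, this Jordan subgroup lies in $E_8(p)$ if
$p\equiv\pm1\pmod5$, and meets $E_8(p)$ trivially otherwise.
\item If $p=2$, the normalizer is $L_3(5){:}2$. There is also one class of
$L_4(5)$, with normalizer $L_4(5){:}2$. It has a member in $E_8(q)$ exactly when
$q$ is a power of $4$.
\end{itemize}
\end{theorem}

\section{Subgroups isomorphic to $S_4(5)$}
\label{S45}
Let $p=2$ and $S=S_4(5)<G$. The maximal parabolic subgroups over a Borel subgroup
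are $Q=U{:}(4\circ X)$ and $P=E{:}K$. Here $U=5^{1+2}$, $X=SL_2(5)$, $E=5^3$ and
$K=GL_2(5)/\{\pm1\}$. Write $E=\langle z,e,u\rangle$, where
$\langle z\rangle=Z(U)$, $e\in U$ and $u\in X$. The long root elements $z$ and $u$
have trace $-2$ by (K1).

The inclusion $UX<C_G(z)$ gives two projective representations of degree $5$.
Since $X$ is transitive on the $24$ non-trivial characters of
$U/\langle z\rangle$, the group $U$ acts trivially or irreducibly in each. So the
inclusion comes from two linear representations, in which $z$ acts as $\zeta^a$
and $\zeta^b$. We may assume $a\ne0$. If $b=0$, then $U$ is trivial in the second.

A representation with $a\ne0$ is the Weil representation. In it, $u$ has character
value $r=\pm\sqrt5$, with sign determined by the quadratic character of $a$. Let
$s$ be the value of $u$ in the second representation, and let $r^*,s^*$ be the
values of $u^2$. The trace of $u$ on $L$ is
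$$r^2+s^2-2+r(s^2-s^*)+s(r^2-r^*).$$
As $u$ is real in $X$, we have $s\in\{5,\,0,\,\pm\sqrt5,\,(5\pm\sqrt5)/2\}$. Only
$s=-r$ gives $-2$.

\subsection{The case $b=0$}
Here $e$ has trace $23$. The second $5$-space $M$ has $X$-composition factors
$2,2,1$, with the first two isomorphic. It is self-dual by (K1), since an element
of $Q$ inverts $z$ and centralizes $X$. So $M$ has a submodule $2$ and a quotient
$2$. If the composite $2\to M\to2$ is non-zero, then $M$ is semisimple. In either
case $M$ has a non-zero endomorphism $\nu$ with $\nu^2=0$.

The group $1+k\nu$ centralizes $UX$. It lies in the derived group $D$ of
$C_G(E)^\circ$, which is a group $A_1A_1$ in the second factor $SL_5$. Now $P$
normalizes $D$ and $U$ centralizes it, so the normal closure $E{:}A_5$ of $U$ in
$P$ centralizes it. Thus $S$ centralizes $1+k\nu$, and fixes a non-zero vector of
$L$.

\subsection{The case $b\neq0$}
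Here $e$ has trace $-2$, and $ab$ is a non-square modulo $5$. As $z\ne1$, we have
$b=3a$. Each non-trivial central element of $C_G(z)$ has just one lift
$(\zeta^a,\zeta^{3a})$, so the embedding of $UX$ is unique up to equivalence. Since
$C_G(UX)=\langle z\rangle$ and $|Q:UX|=2$, so is the embedding of $Q$.

As in Section~\ref{L35}, $C_G(\langle z,e\rangle)=T\langle y\rangle$. The element
$u$ lies in $T$ and is not centralized by $y$, so $C_G(E)=T$. The central
involution of $K$ inverts $E$, as does the element $-1$ of the Weyl group. It
therefore inverts $T$. Since $p=2$, a $1$-cocycle $K\to T$ vanishing on this
involution is trivial.

Hence two embeddings that agree on $Q$ agree on $P$. There is thus at most one
equivalence class of embeddings of this type, and $N_G(S)\cong\mathrm{Aut}(S)$.

To see that the case occurs, consider the radical $5^4$ of $L_4(5)$, viewed as the
$2\times2$ matrices. The $144$ matrices of rank $1$ have trace $-2$ on $L$. The
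invertible matrices form two rational classes of size $240$, according to the
quadratic character of the determinant. If their traces are $t$ and $t'$, then
$625$ divides $248-288+240(t+t')$. So $\{t,t'\}=\{-2,23\}$. A diagonal automorphism
swaps the two classes, so $L_4(5)$ contains a subgroup $S_4(5)$ in which $e$ has
trace $-2$.

Finally $L^U=0$, so $U$ centralizes no non-trivial torus. Hence $U$ lies in no
proper parabolic subgroup. Nor does it lie in $D_8$, as its non-trivial irreducible
representations are not self-dual. The group $S$ has no non-trivial projective
representation of degree less than $12$, does not embed in adjoint $E_7$ or $E_6$
\cite{LS99}, and is not involved in the Weyl group. So it lies in none of the
maximal subgroups of positive dimension \cite{LS04}.

\begin{theorem}\label{S4}
If $p=2$, there is exactly one class of subgroups $S_4(5)$ fixing no non-zero
vector of $L$. They are Lie primitive, with trivial centralizer and normalizer
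$S_4(5){:}2$.
\end{theorem}

\section{Sporadic subgroups}
\label{spor}
\subsection{The case $Th$}
Let $p=3$. Uniqueness of $Th$ is stated as known in \cite{CST}, and we include a
short proof. Involutions have trace $-8$. So by (K2) we may assume that two
embeddings agree on the normal $2^5$ of $D=2^5\udot L_5(2)$. The first cohomology
of $L_5(2)$ vanishes on the natural module and its exterior square \cite{Bell}, so
we may assume they agree on $D$.

Let $C=Q.A_9$ be the centralizer of an involution $z\in2^5$, where
$2^5<Q=2^{1+8}<D$. Consider the preimage of $Q/\langle z\rangle$ in $SO_{16}$. If it
were abelian, it would have sixteen distinct weights, since $L^Q=0$. Then $A_9$
would fix two of them, contradicting its irreducibility on $Q/\langle z\rangle$.
So the preimage is extraspecial and irreducible, and $C_G(Q)=\langle z\rangle$.
Hence the two embeddings agree on $C$, and so on $Th=\langle C,D\rangle$.

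\subsection{The case $J_3$}
Let $p=2$ and $S=J_3$. A Sylow $3$-subgroup $P$ has centre $Z=3^2$ and derived
group $E=Z\times\langle a\rangle=3^3$. The quotient $P/E$ acts faithfully on $E$ as
$\Hom(E/Z,Z)$. We have $N=N_S(P)=P{:}\langle t\rangle$, where $t$ has order $8$,
acts faithfully on $Z$, and inverts $a$. Also $C_S(a)=\langle a\rangle\times X$,
where $Z<X\cong A_6$, and $S=\langle P,X\rangle$.

The representation $3\udot J_3<SU_9(2)$ gives an embedding
$\rho_0:S\to C_G(y)=SL_9/3$, with $L=80\oplus84\oplus84^*$. In this representation
$Z$ acts regularly, and $a$ has eigenspaces of dimensions $1,4,4$. Let $\rho$ be any
embedding with no non-zero fixed vector on $L$.

\subsubsection*{The composition factors}
The irreducible modules of dimension at most $248$ have dimensions
$1,78,80,84,244$. By self-duality, a factor $244$ would force a fixed vector.

An element $x$ of order $19$ lies in a maximal torus, where it is normalized
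faithfully by an element of order $9$ in the Weyl group. The cube of this element
fixes a subsystem $A_2$, whose roots vanish on $x$. The orthogonal complement is
rationally irreducible, and $C_G(x)$ is not semisimple, so no other root vanishes
on $x$. Hence $\dim L^x=14$.

On each non-trivial factor, the fixed space of $x$ has dimension at least $3$, by
congruence modulo $9$. So there are at most $11$ trivial factors. The non-trivial
factors are then $(84,84^*,80)$, $(84,84^*,78)$, $(80,80,80)$ or $(80,80,78)$. Now
$a$ has values $-3,8,-6$ on $78,80,84$, so its trace is $-4$, $-13$, $32$ or $23$
respectively. By (K1), $\rho$ has the same Brauer character as $\rho_0$.

\subsubsection*{The $3$-local subgroups}
The group $C_G(Z)/C_G(Z)^\circ$ is abelian, so $a\in P'$ lies in $C_G(Z)^\circ$. Thus
$E$ lies in a maximal torus $T$. Since $\dim L^E=8$, we have $T=C_G(E)^\circ$.

Now $C_G(a)=SL(M)/3$ with $\dim M=9$. The preimage of $Z$ in $SL(M)$ is abelian, so
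$X$ lifts to $SL(M)$, and $Z$ acts regularly on $M$. Elements of order $5$ have
rational trace on $L^a=\mathfrak{sl}(M)$, so the composition factors of $M$ are
$1,4,4'$. Write $M=M_1\oplus M_4\oplus M_4'$ for the corresponding sums of weight
spaces of $Z$.

The element $t$ dualizes $M$ and interchanges $4$ with $4'$, and
$\mathrm{Ext}^1_X(4,4')=0$. So either $M$ is semisimple, or it is uniserial with the
trivial factor in the middle.

We may now assume that $\rho=\rho_0$ on $E$. The two maps from $N$ to the Weyl group
differ by a cocycle with values in $C_G(E)/T$. Let $\varepsilon$ be the sign
character of $\langle t\rangle$. As $\langle t\rangle$-modules,
$C_G(E)/T\cong Z^*\otimes\varepsilon$, by the commutator map in $SL(M)$, whereas
$P/E\cong Z\otimes\varepsilon$. These are irreducible and non-isomorphic, so the
cocycle is a coboundary.

Hence we may assume that $\rho(N)$ and $\rho_0(N)$ act alike on $T$. We read off
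three facts from $\rho_0$.
\begin{itemize}
\item The element $y$ lies in $T$ and is centralized by $N$.
\item It acts on $M_1,M_4,M_4'$ as three distinct scalars.
\item The group $P/E$ acts freely on the roots that are non-trivial on $Z$.
Indeed it permutes the nine coordinates of $C_G(y)$ regularly, by translating the
characters of $Z$.
\end{itemize}
If $M$ is semisimple for $\rho$, then $y$ centralizes $\rho(X)$ as well as
$\rho(P)$, so $\rho(S)\le C_G(y)$.

\subsubsection*{The uniserial case}
Suppose instead that $M$ has top $4$ and socle $M_4'$. Let
$\mathfrak p=\mathfrak l+\mathfrak n_1+\mathfrak n_2$ be the stabilizer in
$\mathfrak{sl}(M)$ of its submodules. Here $\mathfrak l$ is block diagonal, and
$$\mathfrak n_1=\Hom(M_4,M_1)+\Hom(M_1,M_4'),\qquad
\mathfrak n_2=\Hom(M_4,M_4')\cong8\oplus8'.$$
The element $y$ acts on $\mathfrak l,\mathfrak n_1,\mathfrak n_2$ as
$1,\omega,\omega^2$, for a primitive cube root of unity $\omega$. Put
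$\mathfrak n=\mathfrak n_1+\mathfrak n_2$, the orthogonal complement of $\mathfrak p$
in $\mathfrak{sl}(M)$.

The $X$-module $\mathfrak p$ has no quotient $4$. For $4\otimes4$ has none, by
restriction to $SL_2(4)$, and $4'\otimes4'$ has none, since $4\otimes4'=8\oplus8'$.
So $\mathfrak p/\mathfrak n$ has none. A quotient $4$ that is non-zero on
$\mathfrak n$ would split off $\Hom(M_4,M_1)$. The projection onto $M_4$ could then
be corrected to an $X$-endomorphism of $M/M_4'$, splitting that module.

The module $80$ has non-zero vectors fixed by $\langle a\rangle\times X$, but
$\mathfrak{sl}(M)$ has none. So $L$ has a totally singular submodule $Y\cong84$ or
$84^*$. From $\rho_0$ we have $Y^a\cong4\oplus4'\oplus8\oplus8'$, and each
non-trivial character $\mu$ of $Z$ occurs three times in $Y^a$. By the last
paragraph, the summand $4$ is orthogonal to $\mathfrak p$, so lies in $\mathfrak n$.

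Take a weight vector $v$ in this summand, of weight $\mu$. Its component in
$\mathfrak n_1$ is a non-zero multiple of a single root vector. Extend $\mu$ to $E$
by $\mu(a)=1$. Some $\pi\in P\setminus E$ fixes $\mu$. The $\omega$-components of
$v,\pi v,\pi^2v$ lie in three different root spaces, so these three vectors span
the $\mu$-space of $Y^a$.

Since $t$ is transitive on the characters $\mu$, it follows that $Y$ is orthogonal
to $\mathfrak l$ and $Y\cap\mathfrak n_2=0$. Now $Y^\perp/Y\cong80$, and its
$a$-fixed space has no composition factor $8$ or $8'$. Hence
$$\mathfrak l\subset Y^\perp,\qquad Y^\perp\cap\mathfrak n_2=0.$$

Let $g\in X$ and $0\ne m\in M_4$, with $gm\in M_4+M_4'$. Choose
$\lambda\in\End(M_4)$ of trace $0$ with image $\langle m\rangle$. Then
$g\lambda g^{-1}$ lies in $(\mathfrak l+\mathfrak n_2)\cap Y^\perp=\mathfrak l$, so
$gm\in M_4$. Thus any two $X$-images of $M_4$ meet in dimension at least $3$. So
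they all contain a common $3$-space, or all lie in a $5$-space. But their
intersection is a submodule missing the socle, so is $0$, and their sum covers the
top, so is $M$. This contradiction completes the case.

\subsection{Conclusion}
\begin{theorem}\label{sporadic}
If $p=3$, there is one class of subgroups $Th$ in $G$. If $p=2$, every subgroup
$J_3$ either fixes a non-zero vector of $L$, or lies in a subgroup $SL_9/3$ that
stabilizes the same subspaces of $L$.
\end{theorem}

\section{Maximality}
\label{max}
Let $p>0$, and let $S$ be one of the Lie primitive subgroups found above. In each
case $C_G(S)=1$. So if $S$ and $S^g$ lie in $E_8(q)$, then $g$ lies in $E_8(q)$.
Hence there is at most one class of such subgroups in $E_8(q)$, and $E_8(q)$
contains $N_G(S)$ whenever it contains $S$.

If $S$ lies in a proper subfield subgroup, the corresponding Frobenius map is the
only element of its coset of $G$ that centralizes $S$. So the normalizer of $S$ in
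$\mathrm{Aut}(E_8(q))$ normalizes that subfield subgroup. Thus only the smallest
field can give a maximal subgroup.

For ${}^2F_4(2)'$, $S_4(5)$ and $Th$, the class is unique and
$N_G(S)\cong\mathrm{Aut}(S)$. By the Lang--Steinberg theorem, the smallest field is
then $\mathbb F_p$. For $L_3(5)$ and $L_4(5)$ it is given by Theorem~\ref{L3}. That
theorem also shows that $L_3(5)$ is not maximal when $p\equiv\pm1\pmod5$.

In the other cases, let $M$ be a proper subgroup of $E_8(q)$ properly containing
$N_G(S)$. Then $M$ is Lie primitive. By orders and Theorem~\ref{L3}, it is almost
simple. By (K4), (K5) and Lagrange's theorem, the only possible inclusions of $S$
in its socle are the following.
\begin{itemize}
\item $L_3(5)$ or $S_4(5)$ in $L_4(5)$, with $q=2$. But $L_4(5)$ is not a subgroup
of $E_8(2)$.
\item $L_3(5)$ or ${}^2F_4(2)'$ in $Th$, with $q=3$. But neither is a subgroup of
$Th$ \cite{Linton}.
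\end{itemize}
So $N_G(S)$ is maximal.

All other subgroups ${}^2F_4(2)'$ and $S_4(5)$, and all subgroups $J_3$, are
excluded by (K6) and Theorems~\ref{Titsunique}, \ref{S4} and \ref{sporadic}.
Finally, $Sz(32)$ is unique up to conjugacy over every field of characteristic
$5$, and $Sz(32){:}5$ is maximal in $E_8(5)$ \cite{SWW}. This accounts for every
group in (K5).

\begin{theorem}\label{final}
Let $\Gamma$ be an almost simple group with socle $E_8(q)$, and let $M$ be a
maximal subgroup of $\Gamma$ whose socle is a large simple group. Then $q$ and
$M\cap E_8(q)$ are as in Table~\ref{main}. Conversely, each entry of the table gives
exactly one conjugacy class of maximal subgroups of $E_8(q)$.
\end{theorem}

\section{Further remarks}
\label{further}
The form $\theta$ and its monomial symmetries exist in every odd characteristic.
What is special about characteristic $3$ is the array (\ref{array}). In general its
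last two columns carry a factor $-\frac12$, and the rotation of the cube is a
symmetry only when this factor equals $1$.

Theorem~\ref{L3} includes characteristic $0$. So $E_8(\mathbb C)$ has a single class
of subgroups $L_3(5)$, each contained in $5^3{:}SL_3(5)$. The maximal subgroups
$L_3(5)<E_8(p)$ arise because the Frobenius map can invert the normal $5^3$.

We have not completed the classification of the maximal subgroups of $E_8(q)$. In
cross characteristic, the socles not treated here are $A_6$, $A_7$, $L_3(3)$,
$U_3(3)$, $U_4(2)$, $Sz(8)$, $M_{11}$ and certain $L_2(r)$ with $r\le61$. We have
also said nothing about the groups in (K4).

\end{document}
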